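\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\title[Symmetry and transitivity of degeneration]
{Symmetry and transitivity of degeneration in arbitrary triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\T}{{\mathcal T}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\dl}{\leq_{\Delta,\ell}}
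\newcommand{\dr}{\leq_{\Delta,r}}
\newcommand{\dnl}{\leq_{\Delta+\mathrm{nil},\ell}}
\newcommand{\dnr}{\leq_{\Delta+\mathrm{nil},r}}
\newcommand{\dn}{\leq_{\Delta+\mathrm{nil}}}


\begin{document}

\begin{abstract}
An object $M$ of a triangulated category degenerates to $N$ if there is a
distinguished triangle $Z\ra Z\oplus M\ra N\ra Z[1]$ which induces a nilpotent
endomorphism of $Z$. Saor\'\i n and Zimmermann showed that this condition is
equivalent to its dual in two situations: when idempotents split and endomorphism
rings are artinian, and for the compact objects of an algebraic compactly generated
category. We prove the equivalence in every triangulated category. The same
construction shows that degeneration is always transitive. It follows that Yoshino's
degeneration of modules over a noetherian algebra is transitive, which answers a
question of Hiramatsu and Yoshino. If nilpotency is not required, then symmetry and
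transitivity still hold for categories with noetherian endomorphism rings, but both
can fail in the perfect derived category of a dg algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field. An
$A$-module $M$ of dimension $d$ degenerates to $N$ when $N$ lies in the closure of the
orbit of $M$ in the variety of $d$-dimensional $A$-modules. By theorems of Riedtmann
\cite{Riedtmann} and Zwara \cite{Zwara2}, this happens exactly when there is an exact
sequence $0\ra Z\ra Z\oplus M\ra N\ra 0$ of finite dimensional modules. Zwara
\cite{Zwara1} established two basic properties of this algebraic condition without
using geometry. It is \emph{left-right symmetric}, meaning that it is equivalent to the
existence of an exact sequence $0\ra N\ra Z'\oplus M\ra Z'\ra 0$, and it is
\emph{transitive}. Yoshino \cite{Yoshino1} extended the Riedtmann--Zwara theorem to
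finitely generated modules over noetherian algebras. There one has to ask that the
endomorphism induced on $Z$ be nilpotent.

Jensen, Su and Zimmermann \cite{JSZ}, and Yoshino \cite{Yoshino2} for stable
categories of Cohen--Macaulay modules, replaced the exact sequences by distinguished
triangles. This gives relations $\dn$ and $\leq_\Delta$ on the objects of a
triangulated category $\T$, according to whether nilpotency is required or not, and
each of them has a left and a right version. A geometric interpretation of $\dn$ was
given in \cite{SZ1}. For complexes of projective modules over a finite dimensional
algebra, see also the recent paper \cite{Marquardt}.

Saor\'\i n and Zimmermann \cite[Theorem 1]{SZ2} proved that the two versions of $\dn$
agree under either of the following hypotheses.
\begin{enumerate}
\item[(a)] $\T$ has split idempotents and artinian endomorphism rings.
\item[(b)] $\T$ consists of the compact objects of an algebraic compactly generated
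triangulated category.
\end{enumerate}
For general $\T$ they obtained a triangle of the dual shape, but left open whether its
endomorphism can be taken nilpotent \cite[Remark 13]{SZ2}. The same two hypotheses are
used in their later paper \cite{SZ3}. Transitivity is known under hypothesis (a) by
\cite[Proposition 2]{JSZ}, and for singularity categories by \cite{Wang}, while in
general \cite{SZ1,SZ3} work with the transitive hull. We show that neither property
needs a hypothesis.

\begin{Theorem}\label{main}
Let $\T$ be any triangulated category. For objects $M$ and $N$ of $\T$, the following
two conditions are equivalent.
\begin{enumerate}
\item For some object $Z_\ell$ there is a distinguished triangle
$$Z_\ell\xra{\mat{v_\ell\\ u_\ell}}Z_\ell\oplus M\lra N\lra Z_\ell[1]$$
with $v_\ell$ nilpotent.
\item For some object $Z_r$ there is a distinguished triangle
$$N\lra Z_r\oplus M\xra{\mat{v_r& u_r}}Z_r\lra N[1]$$
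with $v_r$ nilpotent.
\end{enumerate}
If $v_\ell^n=0$, then one can take for $Z_r$ the cone of the morphism $Z_\ell\ra M^n$
with components $u_\ell,u_\ell v_\ell,\dots,u_\ell v_\ell^{n-1}$, and one can arrange
that $v_r^{2n}=0$. Moreover, the relation $\dn$ defined by these conditions is
transitive.
\end{Theorem}

The last assertion has a consequence for modules. Hiramatsu and Yoshino
\cite[Section 2]{HY} raised the question whether degeneration of finitely generated
modules is transitive over algebras which are not artinian. They observed that it is
when the second degeneration comes from an extension, and a further partial answer is
due to Takahashi \cite[Theorem 1.2]{Takahashi} (see also \cite[Section 2]{HT}).
Theorem~\ref{main} gives a positive answer for all noetherian algebras; this is
Corollary~\ref{modules}.

Under hypothesis (a), Fitting's lemma makes nilpotency irrelevant, so that \cite{SZ2}
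also gives the symmetry of $\leq_\Delta$ in that case. Our second theorem extends this
to categories in which $\leq_\Delta$ and $\dn$ differ. It also shows that nilpotency
cannot be removed from Theorem~\ref{main}, even under hypothesis (b).

\begin{Theorem}\label{second}
Let $(1')$ and $(2')$ be the conditions of Theorem~\ref{main} without the requirement
that $v_\ell$ and $v_r$ be nilpotent.
\begin{enumerate}
\item[(i)] Suppose that all endomorphism rings in $\T$ are left and right noetherian,
or that $\T$ is linear over a commutative ring $K$ and all endomorphisms are integral
over $K$. Then $(1')$ and $(2')$ are equivalent, and they define a transitive
relation.
\item[(ii)] Over any field there is a dg algebra in whose perfect derived category
$(1')$ does not imply $(2')$, and the relation defined by $(1')$ is not transitive.
\end{enumerate}
\end{Theorem}

We also deduce that $\leq_\Delta$ and $\dn$ are partial orders whenever the morphism
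spaces are finitely generated over a commutative semilocal noetherian ring
(Theorem~\ref{order}).

The morphism $Z_\ell\ra M^n$ of Theorem~\ref{main} comes from Zwara's argument
\cite{Zwara1}, which builds a ladder of pushouts (see also Ringel \cite{Ringel}) and
which was carried over to triangulated categories in \cite[Section 3]{SZ2}. If $C$ is
the cone of this morphism, the ladder produces the object $Z_r\simeq C\oplus Z_\ell$,
with no information on $v_r$. We make two changes. First, we work with $C$ alone and
replace the ladder by a single octahedron. The endomorphism of $C$ is then part of an
endomorphism of a triangle whose other two components are nilpotent. Second, we allow
an arbitrary morphism $M\ra X$ as an additional input. The identity of $M$ gives
symmetry, and the morphism coming from a second degeneration gives transitivity.

Section~\ref{trisection} fixes notation and records two standard facts on triangles.
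Section~\ref{degsection} recalls the notions of degeneration which we use.
Section~\ref{nilsection} contains the construction just described, the proof of
Theorem~\ref{main} and the application to modules. In Section~\ref{generalsection} we
drop nilpotency and prove Theorems~\ref{second} and~\ref{order}.

\section{Review on triangulated categories}\label{trisection}

Throughout, $\T$ is a triangulated category with shift $[1]$; see \cite{Neeman} for
the general theory. We do not assume that idempotents split. When $\T$ is said to be
$K$-linear, the shift is understood to be $K$-linear as well.

Morphisms are composed from right to left. Morphisms between direct sums are matrices
acting on columns, and $f\oplus g$ is a diagonal matrix. We describe an endomorphism
of $X^{n+1}$ by its effect on tuples $(x_0,\dots,x_n)$ of morphisms from a test object
to $X$. Finite direct sums of distinguished triangles are distinguished.

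We use the octahedral axiom in the following form. Given distinguished triangles
\begin{gather*}
A\xra{f}B\lra C_f\lra A[1],\qquad B\xra{h}D\xra{p}C_h\xra{q}B[1],\\
A\xra{hf}D\xra{p'}C_{hf}\xra{q'}A[1],
\end{gather*}
there is a distinguished triangle
\begin{equation}\label{oct}
C_f\lra C_{hf}\xra{\varphi}C_h\lra C_f[1]
\quad\text{with}\quad \varphi p'=p\ \text{ and }\ q\varphi=f[1]\,q'.
\end{equation}

The next lemma is well known. It applies to every choice of the morphism $y$, so that
the non-uniqueness of $\varphi$ in \eqref{oct} will do no harm.

\begin{Lemma}\label{nilpotent}
Let $A\ra B\xra{\iota}C\xra{\pi}A[1]$ be a distinguished triangle. Let $v$, $s$ and $y$
be endomorphisms of $A$, $B$ and $C$ with $y\iota=\iota s$ and $\pi y=v[1]\pi$. If
$v^n=0$ and $s^m=0$, then $y^{m+n}=0$.
\end{Lemma}

\begin{proof}
Since $\pi y^n=v^n[1]\pi=0$, we have $y^n=\iota\alpha$ for some $\alpha:C\ra B$. Hence
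$y^{m+n}=y^m\iota\alpha=\iota s^m\alpha=0$.
\end{proof}

\section{Review of the notions of degeneration}\label{degsection}

\subsection{Modules over noetherian algebras}

Let $R$ be a noetherian algebra over a field $k$, and let $M$ and $N$ be finitely
generated left $R$-modules. Following Yoshino \cite{Yoshino1}, one says that $M$
\emph{degenerates} to $N$ if there are a discrete valuation $k$-algebra $V$, with prime
element $t$ and residue field $k$, and a finitely generated $R\otimes_kV$-module $Q$,
flat over $V$, such that
$$Q/tQ\simeq N\qquad\text{and}\qquad Q[t^{-1}]\simeq M\otimes_kV[t^{-1}]$$
as modules over $R$ and over $R\otimes_kV[t^{-1}]$ respectively.

\begin{Theorem}[{\cite[Theorem 2.2]{Yoshino1}}]\label{yoshino}
The module $M$ degenerates to $N$ if and only if there is an exact sequence of finitely
generated left $R$-modules
\begin{equation}\label{rz}
0\lra Z\xra{\mat{v\\ u}}Z\oplus M\lra N\lra 0\qquad\text{with $v$ nilpotent.}
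\end{equation}
\end{Theorem}

\subsection{Objects of a triangulated category}

The following relations are those of \cite{JSZ,SZ1,SZ3}.

\begin{Def}
Let $M$ and $N$ be objects of $\T$. We write $M\dl N$ if there is a distinguished
triangle
\begin{equation}\label{left}
Z\xra{\mat{v\\ u}}Z\oplus M\lra N\lra Z[1],
\end{equation}
and $M\dr N$ if there is a distinguished triangle
\begin{equation}\label{right}
N\lra Z\oplus M\xra{\mat{v& u}}Z\lra N[1].
\end{equation}
If the triangle can be chosen with $v$ nilpotent, we write $M\dnl N$ and $M\dnr N$
respectively. The index $\ell$ or $r$ is omitted once the two versions are known to
agree.
\end{Def}

\begin{Rem}\label{duality}
All four relations are reflexive, as one sees by taking $Z=0$. A triangle of the form
\eqref{left} in $\T$ gives a triangle of the form \eqref{right} in $\T^{op}$ with the
same $Z$ and $v$, and conversely. Thus passing to $\T^{op}$ exchanges the indices
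$\ell$ and $r$, and does not change the order of $M$ and $N$.
\end{Rem}

\section{The case of a nilpotent endomorphism}\label{nilsection}

\subsection{An octahedron attached to a degeneration}\label{construction}

In this subsection we fix a distinguished triangle \eqref{left}, in which $v$ need not
be nilpotent, and a second distinguished triangle
\begin{equation}\label{aux}
M\xra{g}X\xra{a}Y\xra{b}M[1].
\end{equation}
Put $\xi_i=guv^i:Z\ra X$ for $i\geq0$. We assume that for some $n\geq1$ there is a
relation
\begin{equation}\label{rec}
\xi_n=c_0\xi_0+\dots+c_{n-1}\xi_{n-1}\qquad\text{with }c_i\in\End(X).
\end{equation}
If $v^n=0$, this holds with all $c_i=0$. Let $\psi:Z\ra X^n$ have the components
$\xi_0,\dots,\xi_{n-1}$, and choose a distinguished triangle
\begin{equation}\label{cone}
Z\xra{\psi}X^n\xra{\iota}C\xra{\pi}Z[1].
\end{equation}
Adding $0\ra X\xra{1}X\ra0$ to it gives the distinguished triangle
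\begin{equation}\label{coneplus}
Z\xra{\mat{\psi\\ 0}}X^n\oplus X\xra{\iota\oplus 1}C\oplus X\xra{\mat{\pi&0}}Z[1].
\end{equation}
Finally, define an endomorphism $\theta$ of $X^n\oplus X=X^{n+1}$ by
$$\theta(x_0,\dots,x_n)=
\Big(x_1,\dots,x_{n-1},\ x_n+\sum_{i=0}^{n-1}c_ix_i,\ x_0\Big).$$
It is a unitriangular matrix followed by a cyclic permutation, and hence an
automorphism.

\begin{Prop}\label{key}
In this situation there is a distinguished triangle
$$N\lra C\oplus X\xra{\varphi}C\oplus Y\lra N[1]$$
such that
\begin{align}
\varphi\circ(\iota\oplus 1_X)&=(\iota\oplus a)\circ\theta,\label{eq1}\\
(\pi\ \ 0)\circ\varphi&=v[1]\circ(\pi\ \ 0).\label{eq2}
\end{align}
\end{Prop}

\begin{proof}
Consider the morphisms
$$f=\mat{v\\ u}:Z\lra Z\oplus M\qquad\text{and}\qquad
h=\psi\oplus g:Z\oplus M\lra X^n\oplus X.$$
The components of $hf=\mat{\psi v\\ gu}$ are $\xi_1,\dots,\xi_n,\xi_0$. By \eqref{rec}
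this means that $hf=\theta\circ\mat{\psi\\ 0}$. Transporting \eqref{coneplus} along
$\theta$, we get the distinguished triangle
$$Z\xra{hf}X^n\oplus X\xra{(\iota\oplus1)\theta^{-1}}C\oplus X\xra{\mat{\pi&0}}Z[1].$$
The direct sum of \eqref{cone} and \eqref{aux} is the distinguished triangle
$$Z\oplus M\xra{h}X^n\oplus X\xra{\iota\oplus a}C\oplus Y\xra{\pi\oplus b}
Z[1]\oplus M[1],$$
and \eqref{left} is a distinguished triangle on $f$ with third term $N$. We apply
\eqref{oct} to these three triangles. It yields a distinguished triangle of the stated
form in which
$$\varphi\circ(\iota\oplus1)\circ\theta^{-1}=\iota\oplus a\qquad\text{and}\qquad
(\pi\oplus b)\circ\varphi=\mat{v[1]\\ u[1]}\circ(\pi\ \ 0).$$
The first equation is \eqref{eq1}. The second, followed by the projection onto $Z[1]$,
is \eqref{eq2}.
\end{proof}

\subsection{Degeneration is symmetric and transitive}

Proposition~\ref{key} allows us to compose a right degeneration with a left one.

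\begin{Prop}\label{compose}
Suppose that we are given a distinguished triangle \eqref{left} and a distinguished
triangle
$$M\xra{g}W\oplus L\xra{\mat{w&u'}}W\lra M[1].$$
\begin{enumerate}
\item If the morphisms $\xi_i=guv^i$ satisfy a relation \eqref{rec} with
$X=W\oplus L$, then $L\dr N$.
\item If $v$ and $w$ are nilpotent, then $L\dnr N$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) We apply Proposition~\ref{key} with $X=W\oplus L$, $Y=W$ and $a=(w\ \ u')$. The
resulting distinguished triangle
\begin{equation}\label{result}
N\lra (C\oplus W)\oplus L\xra{\varphi}C\oplus W\lra N[1]
\end{equation}
shows that $L\dr N$.

(2) Choose $n,m\geq1$ with $v^n=0$ and $w^m=0$, and construct \eqref{result} with all
$c_i=0$. Then $\theta(x_0,\dots,x_n)=(x_1,\dots,x_n,x_0)$. Let $j:W\ra X$ be the
inclusion, so that $aj=w$, and put
$$e=1_C\oplus j:C\oplus W\lra C\oplus X.$$
The endomorphism of $C\oplus W$ induced by \eqref{result} is $\varphi e$. As
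$(\varphi e)^{i+1}=\varphi(e\varphi)^ie$ for all $i$, it suffices to show that the
endomorphism $y=e\varphi$ of $C\oplus X$ is nilpotent.

Let $s=(1_{X^n}\oplus ja)\circ\theta$, that is,
$$s(x_0,\dots,x_n)=(x_1,\dots,x_n,\,ja\,x_0).$$
Then $s^{n+1}=ja\oplus\dots\oplus ja$. Since $(ja)^{m+1}=jw^ma=0$, the endomorphism
$s$ is nilpotent. By \eqref{eq1},
$$y\circ(\iota\oplus1)=(\iota\oplus ja)\circ\theta=(\iota\oplus1)\circ s,$$
and by \eqref{eq2},
$$(\pi\ \ 0)\circ y=(\pi\ \ 0)\circ\varphi=v[1]\circ(\pi\ \ 0).$$
Lemma~\ref{nilpotent}, applied to the triangle \eqref{coneplus}, shows that $y$ is
nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{compose}(2) says that, in every triangulated category,
\begin{equation}\label{mixed}
L\dnr M\ \text{ and }\ M\dnl N\quad\Longrightarrow\quad L\dnr N.
\end{equation}
Taking $L=M$ gives the implication $(1)\Rightarrow(2)$. The same implication in
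$\T^{op}$ gives $(2)\Rightarrow(1)$, by Remark~\ref{duality}. The two relations in
\eqref{mixed} are therefore equal, and \eqref{mixed} becomes transitivity.

It remains to describe $Z_r$ and $v_r$. Suppose that $v^n=0$ in \eqref{left}. Apply
Proposition~\ref{key} with $X=M$, $g=1_M$, $Y=0$ and all $c_i=0$. Then $C$ is the cone
named in the theorem, and we obtain a distinguished triangle
$$N\lra C\oplus M\xra{\mat{v_r&u_r}}C\lra N[1].$$
Restricting \eqref{eq1} to $M^n$ and \eqref{eq2} to $C$, we find
$v_r\iota=\iota\sigma$ and $\pi v_r=v[1]\pi$, where
$$\sigma(x_0,\dots,x_{n-1})=(x_1,\dots,x_{n-1},0).$$
Since $\sigma^n=0$, Lemma~\ref{nilpotent} applied to \eqref{cone} gives $v_r^{2n}=0$.
\end{proof}

\begin{Rem}
The transitive hull $\preceq_{\Delta+\mathrm{nil}}$ used in \cite{SZ3} is thus $\dn$
itself. Under hypothesis (b), the main theorem of \cite{SZ1} (restated as
\cite[Theorem 7]{SZ2}) identifies $\dn$ with the categorical degeneration
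$\leq_{\mathrm{cdeg}}$ defined there. Hence $\leq_{\mathrm{cdeg}}$ is transitive for
these categories.
\end{Rem}

\subsection{Transitivity for modules}

To return from complexes to modules we take cohomology.

\begin{Lemma}\label{heart}
Let $M$ and $N$ be objects of an essentially small abelian category $\mathcal A$. There
is an exact sequence \eqref{rz} in $\mathcal A$ if and only if $M\dn N$ in
$\mathcal D^b(\mathcal A)$.
\end{Lemma}

\begin{proof}
An exact sequence \eqref{rz} gives a distinguished triangle with the same $v$.
Conversely, let \eqref{left} be a distinguished triangle in $\mathcal D^b(\mathcal A)$
with $v$ nilpotent. As $M$ and $N$ are concentrated in degree $0$, there is an exact
sequence
$$0\ra H^0(Z)\xra{\mat{H^0(v)\\ H^0(u)}}H^0(Z)\oplus M\ra N\ra
H^1(Z)\xra{H^1(v)}H^1(Z)\ra0.$$
So $H^1(v)$ is a nilpotent epimorphism, which forces $H^1(Z)=0$. What remains is a
sequence \eqref{rz}, because $H^0(v)$ is nilpotent.
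\end{proof}

\begin{Cor}\label{modules}
In any essentially small abelian category, the existence of an exact sequence
\eqref{rz} is a transitive relation between $M$ and $N$. In particular, let $R$ be a
noetherian algebra over a field and let $L,M,N$ be finitely generated left
$R$-modules. If $L$ degenerates to $M$ and $M$ degenerates to $N$, then $L$ degenerates
to $N$.
\end{Cor}

\begin{proof}
The first assertion follows from Lemma~\ref{heart} and Theorem~\ref{main}. The second
follows from the first and Theorem~\ref{yoshino}.
\end{proof}

\section{The case of an arbitrary endomorphism}\label{generalsection}

\subsection{Categories with noetherian endomorphism rings}

When $v$ is not nilpotent, the relation \eqref{rec} has to come from a finiteness
condition.

\begin{Lemma}\label{recurrence}
Let $v:Z\ra Z$ and $\xi_0:Z\ra X$ be morphisms, and put $\xi_i=\xi_0v^i$. There is a
relation \eqref{rec} in each of the following cases.
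\begin{enumerate}
\item The ring $\End(Z\oplus X)$ is left noetherian.
\item The category $\T$ is $K$-linear and $v$ is integral over $K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\Lambda=\End(Z\oplus X)$, and let $\varepsilon\in\Lambda$ be the idempotent
belonging to $X$. We view the $\xi_i$ as elements of $\Lambda$, so that
$\varepsilon\xi_i=\xi_i$. The ascending chain of left ideals $\sum_{i<n}\Lambda\xi_i$
stabilises. Hence $\xi_n=\sum_{i<n}\lambda_i\xi_i$ for some $n\geq1$ and some
$\lambda_i\in\Lambda$. Multiplying by $\varepsilon$ on the left gives \eqref{rec} with
$c_i=\varepsilon\lambda_i\varepsilon\in\varepsilon\Lambda\varepsilon=\End(X)$.

(2) If $v^n=\sum_{i<n}\kappa_iv^i$ with $\kappa_i\in K$, take $c_i=\kappa_i1_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}(i)]
By Lemma~\ref{recurrence} and Proposition~\ref{compose}(1), the relations $L\dr M$ and
$M\dl N$ together imply $L\dr N$. Taking $L=M$, we see that $\dl$ implies $\dr$. Each
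of the two hypotheses passes to $\T^{op}$, so the converse holds by
Remark~\ref{duality}. The first sentence now expresses transitivity.
\end{proof}

\begin{Rem}
In contrast with the artinian case, $\leq_\Delta$ and $\dn$ can differ here. Let $K$ be
a discrete valuation ring with prime element $t$, and let
$\T=\mathcal D^b(\operatorname{mod}K)$. The cone of $t:K\ra K$ is $K/tK$, so
$0\leq_\Delta K/tK$. However $0\dn K/tK$ fails by Lemma~\ref{heart}, since only the
zero module has an injective nilpotent endomorphism.
\end{Rem}

\subsection{When degeneration is a partial order}

Earlier criteria for degeneration to be a partial order are found in
\cite{JSZ,SZ1,Wang}. The following one allows morphism spaces of infinite length. It
applies, for example, to $\mathcal D^b(\operatorname{mod}R)$ for every commutative
noetherian local ring $R$, and to the stable category of maximal Cohen--Macaulay
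modules over every Gorenstein local ring. The length count in the proof is the usual
one from the module case (cf.\ \cite{Riedtmann}). The reduction to finite length is in
the spirit of Miyata's splitting theorem \cite{Miyata}.

\begin{Theorem}\label{order}
Let $K$ be a commutative semilocal noetherian ring, and let $\T$ be a $K$-linear
triangulated category whose morphism spaces are finitely generated over $K$. Then the
left and right versions of $\leq_\Delta$ agree, and both $\leq_\Delta$ and $\dn$ are
partial orders on the isomorphism classes of objects of $\T$.
\end{Theorem}

\begin{proof}
The endomorphism rings are finitely generated $K$-modules, hence noetherian on both
sides. By Theorems~\ref{main} and~\ref{second}(i), and because $\dn$ implies
$\leq_\Delta$, we only need to prove that $\leq_\Delta$ is antisymmetric. Suppose that
$M\leq_\Delta N$ and $N\leq_\Delta M$. Choose a triangle \eqref{left}, and let
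$\delta:N\ra Z[1]$ be its third morphism. We shall show that $\delta=0$. Assume the
contrary.

\emph{Step 1: There is a morphism $\gamma:Z[1]\ra X$ such that $\gamma\delta\neq0$ and
$\Hom(Y,X)$ has finite length for all $Y$.}

Let $t_1,\dots,t_d$ generate the Jacobson radical $J$ of $K$. We construct morphisms
$\gamma_i:Z[1]\ra X_i$ for $0\leq i\leq d$ such that $\gamma_i\delta\neq0$ and every
$\Hom(Y,X_i)$ is annihilated by powers of $t_1,\dots,t_i$. Let $\gamma_0$ be the
identity of $Z[1]$. Given $\gamma_{i-1}$, Krull's intersection theorem provides $m$
with $\gamma_{i-1}\delta\notin t_i^m\Hom(N,X_{i-1})$. Form a distinguished triangle
$$X_{i-1}\xra{t_i^m}X_{i-1}\xra{\beta}X_i\lra X_{i-1}[1]$$
and put $\gamma_i=\beta\gamma_{i-1}$. Then $\gamma_i\delta\neq0$ by the choice of $m$.
For every $Y$ there is an exact sequence
$$0\ra\Hom(Y,X_{i-1})/t_i^m\Hom(Y,X_{i-1})\ra\Hom(Y,X_i)\ra U\ra0,$$
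where $U$ is a submodule of $\Hom(Y[-1],X_{i-1})$ annihilated by $t_i^m$. This
completes the induction. Take $X=X_d$ and $\gamma=\gamma_d$. Each $\Hom(Y,X)$ is
finitely generated and annihilated by a power of $J$. As $K$ is semilocal and
noetherian, it has finite length, which we denote by $\lambda(Y)$.

\emph{Step 2: End of the proof.}
The exact sequence
$$\Hom(Z[1],X)\xra{\delta^*}\Hom(N,X)\lra\Hom(Z\oplus M,X)\lra\Hom(Z,X)$$
gives
$$\lambda(N)\geq\operatorname{length}(\operatorname{Im}\delta^*)
+\lambda(Z\oplus M)-\lambda(Z)
=\operatorname{length}(\operatorname{Im}\delta^*)+\lambda(M).$$
Since $\gamma\delta\neq0$, we get $\lambda(N)>\lambda(M)$. The same inequality for a
triangle expressing $N\leq_\Delta M$ gives $\lambda(M)\geq\lambda(N)$, a contradiction.

Hence $\delta=0$ and $Z\oplus M\simeq Z\oplus N$. The ring $\End(Z)$ is semilocal,
being a finite algebra over $K$. By Evans' cancellation theorem (\cite{Evans}, see also
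\cite[\S20]{Lam}), a module with semilocal endomorphism ring cancels from direct sums.
For $G=Z\oplus M\oplus N$, the functor $\Hom(G,?)$ to right $\End(G)$-modules is fully
faithful on the direct summands of $G$. We may therefore cancel $\Hom(G,Z)$, and we
conclude that $M\simeq N$.
\end{proof}

\begin{Rem}
For $\leq_\Delta$, one cannot omit the word `semilocal'. An isomorphism
$Z\oplus M\simeq Z\oplus N$ gives $M\leq_\Delta N\leq_\Delta M$ by means of split
triangles. So antisymmetry fails in $\mathcal D^b(\operatorname{mod}K)$ as soon as $K$
has a finitely generated stably free module which is not free.
\end{Rem}

\subsection{A counterexample under hypothesis (b)}

We shall exclude degenerations by the following observation.

\begin{Lemma}\label{obstruction}
Suppose that there is a distinguished triangle \eqref{left} and $\Hom(M,N)=0$, or that
there is a distinguished triangle \eqref{right} and $\Hom(N,M)=0$. Then $M^n$ is a
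direct summand of $Z$ for every $n\geq0$.
\end{Lemma}

\begin{proof}
By Remark~\ref{duality} it suffices to treat the first case. We use induction on $n$,
the case $n=0$ being trivial. If $i:M^n\ra Z$ is a split monomorphism, then so is
$i\oplus1_M:M^{n+1}\ra Z\oplus M$. Since $\Hom(M^{n+1},N)=0$, there is
$i':M^{n+1}\ra Z$ with $i\oplus1_M=\mat{v\\ u}\circ i'$. Then $i'$ is a split
monomorphism too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}(ii)]
Let $\mathbb P^1$ be the projective line over a field $k$, with function field $F$, and
let $\mathcal K$ be the constant sheaf with value $F$. Fix a rational point $p$ and a
prime element $t$ of the local ring $\cO_p$. Let $E$ be the skyscraper sheaf at $p$
with stalk $F/\cO_p$. It is a direct summand of $\mathcal K/\cO$, and so it is
quasi-coherent.

\emph{Step 1: The category.}
Let $\T$ be the thick subcategory of $\mathcal D(\operatorname{Qcoh}\mathbb P^1)$
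generated by $G=\cO\oplus\cO(1)\oplus E$. It contains $\cO(2)$, because of the exact
sequence
\begin{equation}\label{euler}
0\lra\cO\lra\cO(1)^2\xra{q}\cO(2)\lra0.
\end{equation}
The category $\T$ is algebraic. Its idempotents split, since it is thick in a
triangulated category with coproducts \cite[Proposition 1.6.8]{Neeman}. By Keller's
Morita theory \cite[Sections 4 and 5]{Keller}, an algebraic triangulated category with
split idempotents which is the thick closure of one object is equivalent to the perfect
derived category of the derived endomorphism dg algebra of that object. Thus $\T$ is of
the required kind.

For $Y$ in $\T$, let $\rho(Y)$ be the total dimension over $F$ of the cohomology of
the generic stalk of $Y$. The complexes for which this dimension is finite form a thick
subcategory containing $G$, so $\rho(Y)<\infty$. Moreover $\rho$ is additive on direct
sums. Hence, if $\rho(M)>0$, no object of $\T$ has all $M^n$ as direct summands. For a
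line bundle $M$ in $\T$ and any $N$ in $\T$, Lemma~\ref{obstruction} therefore gives
\begin{equation}\label{necessary}
M\dl N\ \Rightarrow\ \Hom(M,N)\neq0,\qquad M\dr N\ \Rightarrow\ \Hom(N,M)\neq0.
\end{equation}

\emph{Step 2: Symmetry fails.}
Identify $\cO(1)$ with the subsheaf $\cO(p)$ of $\mathcal K$, and let
$\eta:\cO(1)\ra E$ be the restriction of the projection $\mathcal K\ra E$. Its kernel
is $\cO$. Its cokernel is the skyscraper sheaf with stalk $F/t^{-1}\cO_p$, which is
isomorphic to $E$ through multiplication by $t$. So the cone $D$ of $\eta$ lies in a
distinguished triangle
$$\cO[1]\lra D\lra E\lra\cO[2].$$
Since $0\ra\cO\ra\mathcal K\ra\mathcal K/\cO\ra0$ is an injective resolution, we have
$\Ext^2(E,\cO)=0$, and hence $D\simeq E\oplus\cO[1]$. Rotating the triangle which
defines $D$, we obtain a distinguished triangle
$$E[-1]\lra E[-1]\oplus\cO\lra\cO(1)\xra{\eta}E$$
in $\T$. Thus $\cO\dl\cO(1)$. On the other hand $\Hom(\cO(1),\cO)=0$, so that
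$\cO\dr\cO(1)$ is excluded by \eqref{necessary}.

\emph{Step 3: Transitivity fails.}
By \eqref{euler}, the cone of
$$\mat{0\\ q}:\cO(1)^2\lra\cO(1)^2\oplus\cO(2)$$
is $\cO(1)^2\oplus\cO[1]$. The relation $\dl$ is preserved by the shift and by adding
the same direct summand to both sides. Together with Step 2 this gives
$$\cO(2)\ \dl\ \cO(1)^2\oplus\cO[1]\ \dl\ \cO(1)^2\oplus\cO(1)[1].$$
However,
$$\Hom\big(\cO(2),\cO(1)^2\oplus\cO(1)[1]\big)
\simeq H^0(\mathbb P^1,\cO(-1))^2\oplus H^1(\mathbb P^1,\cO(-1))=0.$$
By \eqref{necessary}, the relation $\dl$ does not hold between the two outer terms.
\end{proof}

\begin{thebibliography}{88}

\bibitem{Evans}
E. Graham Evans, Jr., {\em Krull--Schmidt and cancellation over local rings},
Pacific Journal of Mathematics {\bf 46} (1973) 115--121.

\bibitem{HT}
Naoya Hiramatsu and Ryo Takahashi, {\em A topology on the set of isomorphism classes of
maximal Cohen--Macaulay modules}, arXiv:1904.06035.

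\bibitem{HY}
Naoya Hiramatsu and Yuji Yoshino, {\em Examples of degenerations of Cohen--Macaulay
modules}, Proceedings of the American Mathematical Society {\bf 141} (2013) 2275--2288;
arXiv:1012.5346.

\bibitem{JSZ}
Bernt Tore Jensen, Xiuping Su and Alexander Zimmermann, {\em Degeneration-like orders in
triangulated categories}, Journal of Algebra and its Applications {\bf 4} (2005)
587--597.

\bibitem{Keller}
Bernhard Keller, {\em Deriving DG categories}, Annales Scientifiques de l'\'Ecole
Normale Sup\'erieure {\bf 27} (1994) 63--102.

\bibitem{Lam}
Tsit-Yuen Lam, {\em A First Course in Noncommutative Rings}, second edition, Springer
2001.

\bibitem{Marquardt}
Judith Marquardt, {\em Degenerations of chain complexes}, arXiv:2609.28051.

\bibitem{Miyata}
Takehiko Miyata, {\em Note on direct summands of modules}, Journal of Mathematics of
Kyoto University {\bf 7} (1967) 65--69.

\bibitem{Neeman}
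Amnon Neeman, {\em Triangulated Categories}, Princeton University Press 2001.

\bibitem{Riedtmann}
Christine Riedtmann, {\em Degenerations for representations of quivers with relations},
Annales Scientifiques de l'\'Ecole Normale Sup\'erieure {\bf 19} (1986) 275--301.

\bibitem{Ringel}
Claus Michael Ringel, {\em The ladder construction of Pr\"ufer modules},
arXiv:0705.3905.

\bibitem{SZ1}
Manuel Saor\'\i n and Alexander Zimmermann, {\em An axiomatic approach for degenerations
in triangulated categories}, Applied Categorical Structures {\bf 24} (2016) 385--405.

\bibitem{SZ2}
Manuel Saor\'\i n and Alexander Zimmermann, {\em Symmetry of the definition of
degeneration in triangulated categories}, arXiv:1612.05771.

\bibitem{SZ3}
Manuel Saor\'\i n and Alexander Zimmermann, {\em Degenerating $0$ in triangulated
categories}, arXiv:1901.09713.

\bibitem{Takahashi}
Ryo Takahashi, {\em On the transitivity of degeneration of modules}, Manuscripta
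Mathematica {\bf 159} (2019) 431--444.

\bibitem{Wang}
Zhengfang Wang, {\em Triangle order $\leq_\Delta$ in singular categories}, Algebras and
Representation Theory {\bf 19} (2016) 397--404.

\bibitem{Yoshino1}
Yuji Yoshino, {\em On degenerations of modules}, Journal of Algebra {\bf 278} (2004)
217--226.

\bibitem{Yoshino2}
Yuji Yoshino, {\em Stable degenerations of Cohen--Macaulay modules}, Journal of Algebra
{\bf 332} (2011) 500--521.

\bibitem{Zwara1}
Grzegorz Zwara, {\em A degeneration-like order for modules}, Archiv der Mathematik
{\bf 71} (1998) 437--444.

\bibitem{Zwara2}
Grzegorz Zwara, {\em Degenerations of finite-dimensional modules are given by
extensions}, Compositio Mathematica {\bf 121} (2000) 205--218.

\end{thebibliography}
\end{document}
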